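\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\t{\mathfrak t}
\def\div{\operatorname{div}}

\begin{document}
\title[Convexity estimates for lens-shaped domains]{Convexity estimates for the mean curvature evolution of nonconvex lens-shaped domains in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean curvature flow, contact angle, triple junctions, convexity estimates}
\subjclass[2020]{Primary 53E10; Secondary 35B44, 35R35}

\begin{abstract}
We consider compact mean convex surfaces in a half-space of $\R^3$ which move by mean curvature with a constant acute contact angle. For the angle $\pi/3$ these describe symmetric clusters with a triple line. We prove that the least principal curvature satisfies $\lambda_1\ge -CH/\log(2+H)$, so that every blow-up limit is convex. This extends to all acute angles, for surfaces over a plane, the convexity estimates of Huisken--Sinestrari and Edelen.
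\end{abstract}

\maketitle

\section{Introduction}

Singularities of mean curvature flow with triple junctions have been studied in detail for planar networks, see \cite{SS,BN,MNPS}. For clusters of surfaces there are existence and local regularity theorems \cite{Fr,SW}, but the analysis of singularities is largely open, as pointed out in \cite{BHM,MNPS}.

The simplest such cluster is a lens. It consists of a surface meeting a plane at the angle $\pi/3$, its mirror image, and the part of the plane outside them. More generally, one can prescribe any contact angle $\theta$. Freire \cite{Fr} proved that concave graphs remain concave under this flow (see \cite{HWYZ} for a related result in a ball), and a rotationally symmetric shrinking lens was constructed in \cite{BHM}.

This paper deals with surfaces which are only mean convex. For closed mean convex hypersurfaces, the theory of singularities rests on the convexity estimate of Huisken and Sinestrari \cite{HS1,HS2}: for every $\eta>0$ the least principal curvature satisfies $\lambda_1\ge-\eta H-C_\eta$. A different approach is due to White \cite{Wh}. Edelen \cite{Ed} proved the estimate for $\theta=\pi/2$, in all dimensions and for curved supports, and the corresponding structure theory is developed in \cite{EHIZ}. To our knowledge, no convexity estimate was available for any other angle.

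The obstruction is visible at the boundary. Where the direction of negative curvature is tangent to the contact line, the outer conormal derivative of $\lambda_1/H$ equals $-\cot\theta\,\lambda_1^2/H$. For acute angles this has the wrong sign for the maximum principle. Moreover it is of leading order, unlike the boundary terms in \cite{Ed}. Even the bound $|A|\le CH$, which is immediate for closed surfaces, therefore requires a new argument.

We take our starting point from the work of Bellettini and Novaga on planar lenses. They show that the total absolute curvature is nonincreasing, because the contact angle condition makes its boundary terms cancel \cite[Section 3]{BN}. Since this quantity is scale invariant, its dissipation vanishes on blow-up limits, and these must be convex. The last step goes back to Altschuler \cite{Al}. We find a quantity for surfaces with the same two properties, namely
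\begin{equation}\label{defE}
\E(\Sigma):=\int_{\{K<0\}}|K|\,\Psi\Big(\frac{\lambda_1}{H}\Big),
\qquad
\Psi(s):=\int_s^0\frac{|r|\,e^{1/r}}{(1-r)^2}\,dr,
\end{equation}
where $K$ is the Gauss curvature. The leading boundary term is cancelled by means of the Gauss--Bonnet formula for the principal frame. We have not found this quantity in the literature, even for closed surfaces.

Theorems \ref{thm:mono}, \ref{thm:conv} and \ref{thm:typeI} combine to give the following statement.

\begin{thm}\label{main}
Let $\theta\in(0,\pi/2]$, and let $\Sigma_t$, $t\in[0,T)$, be a solution of \eqref{flow} satisfying assumption {\rm (A)} of Section \ref{sub:eq}, that is, a smooth flow of compact immersed surfaces with $H>0$ at $t=0$. Then $\E(\Sigma_t)$ is nonincreasing, and there is a constant $C$, independent of $t$, such that
\begin{equation}\label{mainest}
\lambda_1\ge-\frac{C\,H}{\log(2+H)}\qquad\text{on }\Sigma_t,\quad t\in[0,T).
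\end{equation}
In particular $|A|\le CH$, and every smooth blow-up limit has nonnegative principal curvatures.

If in addition $\theta<\pi/2$, the surfaces are connected and embedded, and the singularity at $T$ is of type I, then every blow-up at the contact line is a half-plane, a cylinder over a shrinking convex arc, or a compact strictly convex shrinker. In the last case $\Sigma_t$ becomes strictly convex before $T$ and shrinks to a point.
\end{thm}

Estimate \eqref{mainest} gives the convexity estimate with a logarithmic rate, of the kind familiar from the Hamilton--Ivey estimate for Ricci flow \cite{Ha}. The boundary is allowed to be empty. We also obtain that compact mean convex shrinking lenses are convex (Corollary \ref{cor:shr}).

Our proof is restricted to surfaces and to a flat support. We do not classify the convex limits at type II singularities, nor do we prove the rotational symmetry of shrinking lenses conjectured in \cite{BHM}. The final section contains two examples, which illustrate the hypotheses and the rate in \eqref{mainest}.

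\section{Notation}

We write $z$ for the third coordinate of $\R^3$, $e_z$ for the corresponding unit vector, and $\Pi:=\{z=0\}$. For an immersed surface $\Sigma\subset\{z\ge0\}$ with unit normal $\nu$ and with $\partial\Sigma\subset\Pi$ we use the following notation:
\begin{itemize}
\item[-] $A$ is the shape operator, positive on a sphere with its outer normal, and $\lambda_1\le\lambda_2$ are its eigenvalues;
\item[-] $H:=\lambda_1+\lambda_2$, $K:=\lambda_1\lambda_2$, and $\widehat A:=H\,{\rm Id}-A$, which is divergence free by the Codazzi equation;
\item[-] $\tau$ is a unit tangent to $\partial\Sigma$, and $\mu$ is the outer conormal;
\item[-] $\int$ and $\oint$ denote integration on $\Sigma$ and on $\partial\Sigma$, while $\iint$ also includes integration in time;
\item[-] $D_t$ is the time derivative along the normal motion.
\end{itemize}

\subsection{The geometric evolution equation}\label{sub:eq}
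Fix $\theta\in(0,\pi/2]$. We consider families of immersions $F:M\times[0,T)\to\{z\ge0\}$, with images $\Sigma_t$, such that
\begin{equation}\label{flow}
\begin{cases}
\langle F_t,\nu\rangle=-H &\text{on }M,\\
F\in\Pi &\text{on }\partial M,\\
\nu_z=\cos\theta &\text{on }\partial M.
\end{cases}
\end{equation}
Throughout the paper we assume:
\begin{itemize}
\item[(A)] $M$ is a compact surface, $F$ is smooth on $M\times[0,T)$, and $H>0$ on $\Sigma_0$.
\end{itemize}

Along $\partial\Sigma_t$ there is a horizontal unit vector $n$ such that
\[
\nu=\sin\theta\,n+\cos\theta\,e_z,\qquad \mu=\cos\theta\,n-\sin\theta\,e_z .
\]
The contact line moves with velocity $-Hn/\sin\theta$, whose component along $\mu$ is $-H\cot\theta$. Hence, for any function $f$,
\begin{equation}\label{transport}
\frac d{dt}\int f=\int(D_tf-H^2f)-\cot\theta\oint Hf .
\end{equation}
We recall from \cite{Hu84} that $D_t\nu=\nabla H$ and
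\begin{equation}\label{evol}
D_tA=\nabla^2H+HA^2=\Delta A+|A|^2A,\qquad (D_t-\Delta)H=|A|^2H .
\end{equation}

The following boundary identities are known, see \cite{Fr,HWYZ}, and we recall their derivation. Differentiating $\nu_z=\cos\theta$ along $\tau$ gives $\langle A\tau,\mu\rangle=0$. Thus $\tau$ and $\mu$ are principal directions, with curvatures which we call $\lambda_\tau$ and $\lambda_\mu$. Since $\partial\Sigma_t$ is horizontal,
\begin{equation}\label{geod}
\langle\nabla_\tau\tau,\mu\rangle=-\cot\theta\,\lambda_\tau .
\end{equation}
Differentiating $\nu_z=\cos\theta$ along the motion of the contact line gives the first identity below. The second follows from \eqref{geod} and the Codazzi equation, and the third is their difference:
\begin{equation}\label{bdry}
\begin{gathered}
\partial_\mu H=\cot\theta\,\lambda_\mu H,\\
\nabla_\mu A_{\tau\tau}=\cot\theta\,\lambda_\tau(\lambda_\mu-\lambda_\tau),\qquad
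\nabla_\mu A_{\mu\mu}=\cot\theta\,|A|^2 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:H}
There is $c>0$ such that $H\ge c$ on $\Sigma_t$ for all $t\in[0,T)$. Moreover $T<+\infty$.
\end{lem}
\begin{proof}
Let $\varphi:=1-\cos\theta\,\nu_z\in[1-\cos\theta,2]$. This is the support function of the unit spherical cap, a standard weight in capillary problems (see e.g. \cite{MWW}). We have $(D_t-\Delta)\varphi=|A|^2(\varphi-1)$ and $\partial_\mu\varphi=\cot\theta\,\lambda_\mu\varphi$. Hence $v:=H/\varphi$ satisfies
\[
(D_t-\Delta)v-2\langle\nabla\log\varphi,\nabla v\rangle=\frac{|A|^2}{\varphi}\,v,\qquad \partial_\mu v=0 .
\]
Since $|A|^2\ge\varphi^2v^2/2$, both assertions follow from the maximum principle.
\end{proof}

Let $v\ge0$ be Lipschitz. The divergence theorem for the tangential part of $v\,e_z$ gives
\begin{equation}\label{trace}
\sin\theta\oint v\le\int(|\nabla v|+Hv).
\end{equation}
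The Michael--Simon inequality \cite{MS}, combined with a cutoff near the boundary, states that $(\int v^2)^{1/2}\le C\int(|\nabla v|+Hv)+C\oint v$ with an absolute constant $C$. Taking $v=u^2$ and using \eqref{trace}, we get
\begin{equation}\label{sob}
\int u^4\le C(\theta)\int u^2\int(|\nabla u|^2+H^2u^2).
\end{equation}

\subsection{Definitions of $s$, $\xi$, $\sigma$ and $Y$}
Where $\lambda_1<\lambda_2$, let $e_1,e_2$ be a local orthonormal frame of principal directions, and set
\[
s:=\frac{\lambda_1}{H},\qquad \xi:=\nabla\log H,\qquad\sigma:=\nabla s,\qquad Y:=\nabla_{e_1}e_1+\nabla_{e_2}e_2 .
\]
Subscripts $1,2$ on vectors denote components in this frame. Note that
\[
\lambda_2=(1-s)H,\qquad \lambda_2-\lambda_1=(1-2s)H,\qquad K=s(1-s)H^2 .
\]
The field $Y$ does not depend on the choice of the frame. The local Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\div Y=K .
\end{equation}
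By the Codazzi equation, $(\lambda_2-\lambda_1)Y=(\partial_1\lambda_2)e_1-(\partial_2\lambda_1)e_2$, that is,
\begin{equation}\label{Y}
(1-2s)Y_1=(1-s)\xi_1-\sigma_1,\qquad (1-2s)Y_2=-(s\xi_2+\sigma_2).
\end{equation}
From \eqref{evol} and the formula for the second derivative of a simple eigenvalue we obtain
\begin{align}
(D_t-\Delta)\lambda_1&=|A|^2\lambda_1+2(\lambda_2-\lambda_1)|Y|^2,\label{evl}\\
(D_t-\Delta)s&=2\langle\xi,\sigma\rangle+2(1-2s)|Y|^2 .\label{evs}
\end{align}
At the boundary, \eqref{geod} and \eqref{bdry} give
\begin{equation}\label{bs}
\begin{aligned}
&\partial_\mu s=-\cot\theta\,Hs^2,&&\langle Y,\mu\rangle=-\cot\theta\,Hs&&\text{if }\lambda_\mu=\lambda_2,\\
&\partial_\mu s=\cot\theta\,H(1-s)^2,&&\langle Y,\mu\rangle=-\cot\theta\,H(1-s)&&\text{if }\lambda_\mu=\lambda_1 .
\end{aligned}
\end{equation}

\subsection{Homothetically shrinking solutions}
A \emph{shrinker} is a surface which satisfies the two boundary conditions in \eqref{flow} and $H=\langle x,\nu\rangle$. Then $\sqrt{-2t}\,\Sigma$ solves \eqref{flow} for $t<0$. Set $L:=\Delta-\langle x,\nabla\,\cdot\,\rangle+|A|^2$. For every horizontal vector $e$, the function $\nu_e:=\langle\nu,e\rangle$ satisfies, together with $H$,
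\begin{equation}\label{shr}
LH=H,\qquad L\nu_e=0,\qquad \partial_\mu\nu_e=\cot\theta\,\lambda_\mu\nu_e .
\end{equation}
By \eqref{shr}, \eqref{bdry}, the strong maximum principle and Hopf's lemma, a connected shrinker with $H\ge0$ has either $H>0$ or $H\equiv0$.

\section{Immersed initial data: a monotone quantity}

On the set $\{s<0\}=\{K<0\}$ we define
\begin{gather*}
P:=\frac{s^2e^{1/s}}{1-s},\qquad G:=-K\Psi(s),\\
X:=-\Psi(s)\widehat A\,\nabla H+H^2P\,(sY-\sigma),\\
\D:=e^{1/s}\Big[\lambda_1^4+H^2\Big(|\sigma|^2-\frac{2s\,\xi_1\sigma_1}{1-2s}+\frac{2s^2\xi_1^2}{1-2s}\Big)\Big],
\end{gather*}
and we extend these quantities by zero elsewhere. The extensions are smooth, because the eigenvalues are simple near $\{s=0\}$ and both $\Psi$ and $e^{1/s}$ vanish to infinite order as $s\to0^-$. We have $G\ge0$ and $\E=\int G$.

For $s<0$ we have $1-2s>1$. Using $2|s\xi_1\sigma_1|\le\frac32s^2\xi_1^2+\frac23\sigma_1^2$ we find
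\begin{equation}\label{Dlow}
\D\ge e^{1/s}\Big[\lambda_1^4+\frac13H^2|\sigma|^2+\frac{\lambda_1^2\,\xi_1^2}{2(1-2s)}\Big]\qquad\text{on }\{s<0\}.
\end{equation}

\begin{thm}\label{thm:mono}
Assume {\rm (A)}. Then
\begin{align}
D_tG-H^2G&=\div X-\D&&\text{on }\Sigma_t,\label{local}\\
\langle X,\mu\rangle&\le\cot\theta\,HG&&\text{on }\partial\Sigma_t .\label{flux}
\end{align}
Consequently
\begin{equation}\label{mono}
\frac d{dt}\E(\Sigma_t)\le-\int\D\le0,\qquad \int_0^T\!\!\int\D\le\E(\Sigma_0).
\end{equation}
\end{thm}

\begin{proof}
It is enough to prove \eqref{local} and \eqref{flux} on $\{s<0\}$, since \eqref{mono} then follows from \eqref{transport}. We proceed in four steps.

\medskip\noindent{\it Step 1}. We have
\begin{equation}\label{s1}
D_tG-H^2G=-\div(\Psi\widehat A\,\nabla H)-H^2P\Big(D_ts-\frac{\xi_1\sigma_1}{s}-\frac{\xi_2\sigma_2}{1-s}\Big).
\end{equation}
Indeed, \eqref{evol} gives $D_tK-H^2K=\div(\widehat A\,\nabla H)$. Moreover $\Psi'=P/(s(1-s))$, so that $K\Psi'=H^2P$. Finally,
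\[
\langle\widehat A\,\nabla H,\sigma\rangle=H^2\big((1-s)\xi_1\sigma_1+s\,\xi_2\sigma_2\big).
\]
These three facts give \eqref{s1}.

\medskip\noindent{\it Step 2}. We remove the second derivatives of $s$. Let
\[
\gamma:=-\frac{P'}{P}=\frac{1-3s+s^2}{s^2(1-s)} .
\]
By \eqref{GB},
\begin{multline*}
\div\big(H^2P(sY-\sigma)\big)\\
=H^2P\Big(sK+\langle Y,2s\xi+(1-s\gamma)\sigma\rangle-\Delta s-2\langle\xi,\sigma\rangle+\gamma|\sigma|^2\Big).
\end{multline*}
Inserting this and \eqref{evs} into \eqref{s1}, we get
\begin{equation}\label{s2}
D_tG-H^2G=\div X-H^2P\,(sK+q_1+q_2),
\end{equation}
where, with $s_1:=s$ and $s_2:=1-s$,
\[
q_i:=Y_i\big(2s\xi_i+(1-s\gamma)\sigma_i+2(1-2s)Y_i\big)+\gamma\sigma_i^2-\frac{\xi_i\sigma_i}{s_i}.
\]

\medskip\noindent{\it Step 3}. Proof of \eqref{local}. We use \eqref{Y} and the identities
\[
1+s\gamma=\frac{1-2s}{s(1-s)},\qquad \gamma+\frac1{s(1-s)}=\frac{1-s}{s^2}.
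\]
In the direction $e_2$ all terms containing $\xi_2$ cancel:
\begin{align*}
q_2&=-(1+s\gamma)Y_2\sigma_2+\gamma\sigma_2^2-\frac{\xi_2\sigma_2}{1-s}\\
&=\frac{(s\xi_2+\sigma_2)\sigma_2}{s(1-s)}+\gamma\sigma_2^2-\frac{\xi_2\sigma_2}{1-s}
=\frac{1-s}{s^2}\,\sigma_2^2 .
\end{align*}
It is this cancellation that determines the weight $P$. In the direction $e_1$,
\begin{align*}
q_1&=Y_1\big(2\xi_1-(1+s\gamma)\sigma_1\big)+\gamma\sigma_1^2-\frac{\xi_1\sigma_1}{s}\\
&=\big((1-s)\xi_1-\sigma_1\big)\Big(\frac{2\xi_1}{1-2s}-\frac{\sigma_1}{s(1-s)}\Big)+\gamma\sigma_1^2-\frac{\xi_1\sigma_1}{s}\\
&=\frac{1-s}{s^2}\Big(\sigma_1^2-\frac{2s\,\xi_1\sigma_1}{1-2s}+\frac{2s^2\xi_1^2}{1-2s}\Big).
\end{align*}
Since $P(1-s)/s^2=e^{1/s}$ and $H^2PsK=e^{1/s}\lambda_1^4$, equation \eqref{s2} is \eqref{local}.

\medskip\noindent{\it Step 4}. Proof of \eqref{flux}. By \eqref{bdry},
\[
-\Psi\langle\widehat A\,\nabla H,\mu\rangle=-\Psi\lambda_\tau\cot\theta\,\lambda_\mu H=\cot\theta\,HG .
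\]
By \eqref{bs},
\[
\langle sY-\sigma,\mu\rangle=
\begin{cases}
0&\text{if }\lambda_\mu=\lambda_2,\\
-\cot\theta\,H(1-s)&\text{if }\lambda_\mu=\lambda_1 .
\end{cases}
\]
As $P\ge0$ and $\cot\theta\ge0$, this proves \eqref{flux}.
\end{proof}

\begin{cor}\label{cor:shr}
A compact connected shrinker with $H\ge0$ has $\lambda_1\ge0$.
\end{cor}
\begin{proof}
If $H\equiv0$, then $z$ is harmonic and vanishes on the boundary. Then $z$ is constant, which is impossible. Hence $H>0$. The quantity $\E$ is scale invariant, so it is constant along the homothetic flow. By \eqref{mono} and \eqref{Dlow}, the set $\{\lambda_1<0\}$ is empty.
\end{proof}

\section{Immersed initial data: the convexity estimate}

\begin{thm}\label{thm:conv}
Assume {\rm (A)}. Then there is a constant $C_*$ such that
\begin{equation}\label{conv}
\lambda_1\ge-\eta H-e^{C_*/\eta}\qquad\text{on }\Sigma_t,
\end{equation}
for all $\eta\in(0,1]$ and $t\in[0,T)$. Moreover \eqref{mainest} holds.
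\end{thm}

The proof needs two ingredients. The first turns a small scale invariant integral into a pointwise bound. It is an iteration in the manner of De Giorgi \cite{DG}, in which the slope $\eta$ increases together with the level. For $\eta\in(0,1]$ and $m>0$ define
\begin{gather*}
B(\eta,m):=\Big\{(x,t)\in M\times[0,T):\ -\lambda_1>\frac{\eta H+m}{2}\Big\},\\
I(\eta,m):=\iint_{B(\eta,m)}\big(|A|^4+H^2|\sigma|^2\big).
\end{gather*}
Since $\lambda_2=H+|\lambda_1|$ where $\lambda_1<0$, we have
\begin{equation}\label{onB}
|A|\le\frac4\eta|\lambda_1|,\qquad e^{1/s}\ge e^{-2/\eta}\qquad\text{on }B(\eta,m).
\end{equation}

\begin{prop}\label{prop:eps}
There is $\varepsilon_0=\varepsilon_0(\theta)>0$ with the following property. If $m\ge2\max_{\Sigma_0}|A|$ and $I(\eta,m)\le\varepsilon_0\eta^8$, then $\lambda_1\ge-\eta H-m$ on $M\times[0,T)$.
\end{prop}

\begin{proof}
In this proof $C$ depends only on $\theta$. We work on $[0,T']$ for an arbitrary $T'<T$, so that all integrals are finite. For $k\ge0$ set
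\begin{gather*}
b_k:=1-2^{-k-1},\qquad u_k:=\big(-\lambda_1-b_k(\eta H+m)\big)_+,\\
U_k:=\sup_t\int u_k^2+\iint\big(|\nabla u_k|^2+H^2u_k^2\big).
\end{gather*}
Then $u_k\le u_{k-1}$, $u_k\le|A|$ and $u_k=0$ at $t=0$. Moreover $\{u_0>0\}\subset B(\eta,m)$.

\medskip\noindent{\it Step 1}. We have
\begin{equation}\label{energy}
U_k\le C\iint_{\{u_k>0\}}|A|^4+C\int_0^{T'}\!\!\oint u_k|A|^2 .
\end{equation}
Indeed, on $\{u_k>0\}$ equations \eqref{evl} and \eqref{evol} give
\[
(D_t-\Delta)u_k\le|A|^2(-\lambda_1-b_k\eta H)\le|A|^3,
\]
while \eqref{bdry} gives $|\partial_\mu u_k|\le C|A|^2$. Hence, by \eqref{transport},
\[
\frac12\frac d{dt}\int u_k^2+\int|\nabla u_k|^2\le\int u_k|A|^3+C\oint u_k|A|^2 .
\]
Integrating in time and using $H^2u_k^2\le2|A|^4$, we obtain \eqref{energy}.

\medskip\noindent{\it Step 2}. We have $U_0\le C\,I(\eta,m)$.

On $\{u_0>0\}$ we have $u_0+m/2=-H(s+\eta/2)$. Hence $\nabla u_0=(u_0+m/2)\xi-H\sigma$, and so
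\[
u_0|\xi|\le|\nabla u_0|+H|\sigma| .
\]
Also $\nabla|A|^2=2|A|^2\xi-2(\lambda_2-\lambda_1)H\sigma$. Therefore
\[
\big|\nabla(u_0|A|^2)\big|\le C|A|^2\big(|\nabla u_0|+H|\sigma|\big),
\]
and \eqref{trace} yields
\[
\oint u_0|A|^2\le C\int_{\{u_0>0\}}|A|^2\big(|\nabla u_0|+H|\sigma|+|A|^2\big).
\]
We insert this in \eqref{energy} and absorb the term containing $\nabla u_0$ by Young's inequality.

\medskip\noindent{\it Step 3}. For $k\ge1$ we have
\begin{equation}\label{iter}
U_k\le C\,16^k\eta^{-4}\big(U_{k-1}^2+U_{k-1}^{3/2}\big).
\end{equation}
On $\{u_k>0\}$ we have $u_{k-1}=u_k+2^{-k-1}(\eta H+m)$. Hence
\[
|\lambda_1|\le u_k+\eta H+m\le2^{k+1}u_{k-1},
\]
and \eqref{onB} gives $|A|\le2^{k+3}\eta^{-1}u_{k-1}$ there. By \eqref{sob}, $\iint u_{k-1}^4\le CU_{k-1}^2$. By \eqref{trace} and the Cauchy--Schwarz inequality,
\[
\int_0^{T'}\!\!\oint u_{k-1}^3\le C\iint u_{k-1}^2\big(|\nabla u_{k-1}|+Hu_{k-1}\big)\le CU_{k-1}^{3/2}.
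\]
Now \eqref{iter} follows from \eqref{energy}.

\medskip\noindent{\it Step 4}. Let $C$ be the constant in \eqref{iter}, and let $c\in(0,1]$ satisfy $2^{13}Cc^{1/2}\le1$. If $\varepsilon_0$ is small, step 2 gives $U_0\le c\eta^8$. By induction, \eqref{iter} then gives $U_k\le c\eta^8\,256^{-k}$. Letting $k\to+\infty$ we conclude that $(-\lambda_1-\eta H-m)_+=0$.
\end{proof}

\begin{cor}\label{cor:Lambda}
There is $\Lambda\ge1$ such that $\lambda_1\ge-\Lambda H$ on $M\times[0,T)$.
\end{cor}
\begin{proof}
By \eqref{onB} and \eqref{Dlow}, the integrand of $I(1,m)$ is at most $C\D$, which is integrable by \eqref{mono}. The sets $B(1,m)$ decrease to the empty set as $m\to+\infty$, so $I(1,m)\to0$. Proposition \ref{prop:eps} gives $\lambda_1\ge-H-m$ for some $m$, and we conclude by Lemma \ref{lem:H}.
\end{proof}

The same argument gives $\lambda_1\ge-\eta H-C_\eta$ for every $\eta$. The second ingredient provides the rate. As in \cite{Hu84}, we insert a small power of $H$.

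\begin{prop}\label{prop:weight}
There is $\delta>0$ such that
\[
\iint_{\{s<0\}}H^\delta e^{1/s}\big(\lambda_1^4+H^2|\sigma|^2\big)<+\infty .
\]
\end{prop}

\begin{proof}
By Corollary \ref{cor:Lambda} we have $s\ge-\Lambda$ and $|A|\le CH$. Here the constants depend only on $\theta$ and $\Lambda$, and in particular not on $\delta\in(0,1]$. On $\{s<0\}$ set
\[
w:=H^{2+\delta}s^4e^{1/s},\qquad \zeta:=\frac{\sigma}{s^2},\qquad Q:=H^2+|\zeta|^2+\frac{\xi_1^2}{s^2},
\]
and extend $w$ smoothly by zero. We must show that $\iint wQ<+\infty$. By \eqref{Dlow},
\begin{equation}\label{DQ}
H^\delta\D\ge c_0\,wQ,\qquad c_0>0 .
\end{equation}
The dissipation does not control $\xi_2$, and the first step supplies this term.

\medskip\noindent{\it Step 1}. We have
\begin{equation}\label{aux}
\frac d{dt}\int w\le\int w\big(-|\xi|^2+C_1Q\big).
\end{equation}
Write $\log w=(2+\delta)\log H+g(s)$, where $g(s):=1/s+4\log|s|$. Then $g'=-(1-4s)/s^2<0$, $|g''|\le Cs^{-4}$, and
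\[
\nabla\log w=(2+\delta)\xi-(1-4s)\zeta .
\]
By \eqref{evol} and \eqref{evs}, dropping the nonpositive term which contains $g'|Y|^2$,
\begin{align*}
\frac{(D_t-\Delta)w}{w}
&\le(2+\delta)\big(|A|^2+|\xi|^2\big)+2g'\langle\xi,\sigma\rangle-g''|\sigma|^2-|\nabla\log w|^2\\
&\le-2|\xi|^2+C\big(H^2+|\xi||\zeta|+|\zeta|^2\big).
\end{align*}
In both cases of \eqref{bs} we have $g'\partial_\mu s\le CH$, so that $\partial_\mu w\le CwH$. By \eqref{trace},
\begin{equation}\label{trw}
\oint wH\le C\int w\big(H^2+H|\xi|+H|\zeta|\big).
\end{equation}
Then \eqref{aux} follows from \eqref{transport} and Young's inequality.

\medskip\noindent{\it Step 2}. We have
\begin{equation}\label{wmain}
\frac d{dt}\int H^\delta G\le-c_0\int wQ+C_2\,\delta\int w\big(Q+|\xi|^2\big).
\end{equation}
Note that $D_tH^\delta=\delta H^\delta(\div\xi+|\xi|^2+|A|^2)$. We use \eqref{transport}, \eqref{local} and \eqref{flux}, and integrate by parts the terms containing $\div X$ and $\div\xi$. This gives
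\begin{multline}\label{parts}
\frac d{dt}\int H^\delta G\le-\int H^\delta\D+\delta\cot\theta\oint H^\delta G\lambda_\mu\\
+\delta\int H^\delta\Big(G\big((1-\delta)|\xi|^2+|A|^2\big)-\langle\nabla G+X,\xi\rangle\Big).
\end{multline}
To estimate the terms with a factor $\delta$, observe that
\[
\Psi(s)\le|s|^3\int_s^0\frac{e^{1/r}}{r^2}\,dr=|s|^3e^{1/s},\qquad H^{2+\delta}P\le\frac{w}{s^2}.
\]
We have $G=-H^2s(1-s)\Psi$ and $\nabla G=2G\xi-H^2\big((1-2s)\Psi+P\big)\sigma$. Hence
\[
H^\delta G\le Cw,\qquad H^\delta|\nabla G|\le Cw\big(|\xi|+|\zeta|\big).
\]
Moreover
\[
\langle X,\xi\rangle=-H^2\Psi\big((1-s)\xi_1^2+s\xi_2^2\big)+H^2P\langle sY-\sigma,\xi\rangle,
\]
and \eqref{Y} gives $|\langle sY-\sigma,\xi\rangle|\le C\big(|s|\xi_1^2+s^2\xi_2^2+|\sigma||\xi|\big)$. Therefore
\[
H^\delta|\langle X,\xi\rangle|\le Cw\Big(\frac{\xi_1^2}{|s|}+\xi_2^2+|\zeta||\xi|\Big)\le Cw\big(Q+|\xi|^2\big).
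\]
The boundary integral in \eqref{parts} is bounded by means of \eqref{trw}. Together with \eqref{DQ}, this proves \eqref{wmain}.

\medskip\noindent{\it Step 3}. Let $\varepsilon:=c_0/(4C_1)$, and choose $\delta\in(0,1]$ with $C_2\delta\le\min(\varepsilon,c_0/4)$. By \eqref{aux} and \eqref{wmain},
\[
\frac d{dt}\int\big(H^\delta G+\varepsilon w\big)\le-\frac{c_0}{2}\int wQ .
\]
As $H^\delta G+\varepsilon w\ge0$, integration in time concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
On $B(\eta,m)$ we have $H\ge|\lambda_1|/\Lambda\ge m/(2\Lambda)$. By \eqref{onB} and Proposition \ref{prop:weight},
\[
I(\eta,m)\le C\eta^{-4}e^{2/\eta}m^{-\delta},
\]
with $C$ independent of $\eta$ and $m$. Since $\eta^{-12}\le e^{12/\eta}$, we can choose $C_*$ so large that $m=e^{C_*/\eta}$ satisfies the hypotheses of Proposition \ref{prop:eps} for every $\eta\in(0,1]$. This proves \eqref{conv}.

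At a point where $H\ge e^{2C_*}$, we take $\eta=2C_*/\log H$ and find
\[
\lambda_1\ge-\frac{2C_*H}{\log H}-\sqrt H .
\]
At the remaining points we use Corollary \ref{cor:Lambda}. This gives \eqref{mainest}.
\end{proof}

If the surfaces are dilated by factors $R_j\to+\infty$, then \eqref{conv} becomes $\lambda_1\ge-\eta H-e^{C_*/\eta}/R_j$. Hence every smooth limit of such dilations has $\lambda_1\ge0$, whatever the centers and the type of the singularity.

\section{Embedded initial data: type I singularities}

In this section $\theta<\pi/2$, $M$ is connected and $\partial M\ne\emptyset$. We assume that each $\Sigma_t$ is embedded and bounds, together with a region $W_t\subset\Pi$, a domain with outer normal $\nu$. We also assume the \emph{type I} bound
\begin{equation}\label{typeI}
|A|\le\frac{C}{\sqrt{2(T-t)}},\qquad t\in[0,T).
\end{equation}

We parametrize the flow so that boundary points move orthogonally to the contact line, hence with speed $H/\sin\theta$. Fix $q\in\partial M$. By \eqref{typeI}, $F(q,t)$ converges to a point $p\in\Pi$ as $t\to T^-$, and $|F(q,t)-p|\le C\sqrt{T-t}$. Set
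\[
\widetilde\Sigma_\t:=\frac{\Sigma_t-p}{\sqrt{2(T-t)}},\qquad \t:=-\frac12\log(T-t),
\]
and define $\widetilde W_\t$ in the same way.

\begin{thm}\label{thm:typeI}
Every sequence $\t_j\to+\infty$ has a subsequence along which $\widetilde\Sigma_{\t_j}$, with base point $q$, converges smoothly to a complete connected shrinker $\Sigma_\infty$. This shrinker is one of the following:
\begin{itemize}
\item[(i)] a half-plane;
\item[(ii)] the product of a horizontal line and a compact, embedded, convex shrinking arc which meets $\Pi$ at the angle $\theta$ at both ends;
\item[(iii)] a compact disc with $\lambda_1>0$.
\end{itemize}
In case {\rm (iii)}, $\Sigma_t$ is strictly convex for all $t$ close to $T$, and it shrinks to $p$.
\end{thm}

For $\theta=\pi/3$, the arc in (ii) is the upper half of the planar shrinking lens, which is unique by \cite{CG,SS}.

\begin{proof}
{\it Step 1}. Existence of the limit.

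The rescaled surfaces have bounded curvature, and their base points stay bounded. Near a boundary point, on a scale depending only on $\theta$ and on the constant in \eqref{typeI}, the flow is a graph $x_1=f(x_2,z,t)$ over a vertical half-disc. It satisfies the oblique condition $f_z=-\cot\theta\,(1+f_{x_2}^2)^{1/2}$, and $Df$, $D^2f$, $f_t$ are bounded. Linear estimates for oblique derivative problems \cite{Li}, applied first to tangential difference quotients, bound all higher derivatives. The same holds in the interior. Thus a subsequence of the pointed flows converges smoothly on time intervals of unit length around $\t_j$.

Let $\rho:=e^{-|x|^2/2}$. The rescaled surfaces move with normal velocity $V=\langle x,\nu\rangle-H$. In the derivative of $\int\rho$, the boundary term is $\cot\theta\oint V\rho$. The derivative of $\int_{\widetilde W_\t}\rho$ is $(\sin\theta)^{-1}\oint V\rho$. Huisken's monotonicity formula \cite{Hu90} therefore takes the form
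\[
\frac d{d\t}\Big(\int_{\widetilde\Sigma_\t}\rho-\cos\theta\int_{\widetilde W_\t}\rho\Big)=-\int_{\widetilde\Sigma_\t}V^2\rho .
\]
The expression in parentheses is at least $-2\pi$. Hence the right-hand side is integrable in $\t$, and the limit $\Sigma_\infty$ is a shrinker. By Theorem \ref{thm:conv} it has $\lambda_1\ge0$. If $H\equiv0$ we are in case (i), so from now on we assume $H>0$.

\medskip\noindent{\it Step 2}. If $\lambda_1$ vanishes somewhere, then (ii) holds.

Near a zero, $\lambda_1$ is smooth, and \eqref{evl} becomes
\[
L\lambda_1-\lambda_1=-2(\lambda_2-\lambda_1)|Y|^2\le0 .
\]
At a zero on the boundary, \eqref{bdry} gives $\partial_\mu\lambda_1\ge0$. By the strong maximum principle and Hopf's lemma, $\lambda_1\equiv0$, and then $Y\equiv0$. Thus $e_1$ is parallel on $\Sigma_\infty$, and it is constant in $\R^3$ because $Ae_1=0$.

Since $\nabla_\mu A_{\mu\mu}>0$, we must have $e_1=\pm\tau$ on the boundary, so $e_1$ is horizontal. Hence $\Sigma_\infty$ is the product of a horizontal line and a curve in a vertical half-plane, whose curvature is $\kappa=\langle x,\nu\rangle>0$.

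Along this curve $\kappa e^{-|x|^2/2}$ is constant. As $\kappa$ is bounded, $|x|$ is bounded, and $\kappa$ is bounded away from zero. The polar angle is therefore monotone, with derivative $\langle x,\nu\rangle/|x|^2$ bounded away from zero. Since this angle stays in $[0,\pi]$, the curve is embedded and has finite length. This gives (ii).

\medskip\noindent{\it Step 3}. If $\lambda_1>0$, then (iii) holds.

Since $\theta<\pi/2$, the double of $\Sigma_\infty$ across $\Pi$ is a complete, connected, locally convex surface with points of strict convexity. By van Heijenoort's theorem \cite{vH}, any such surface bounds a convex set. This set is symmetric with respect to $\Pi$, and it contains no line because $K>0$.

Suppose that it is unbounded. Then it contains a nonvertical ray and its mirror image, hence a horizontal ray, with direction $e$ say. Thus $\nu_e\le0$ on $\Sigma_\infty$. By \eqref{bdry} and \eqref{shr}, the functions $H$ and $\nu_e$ satisfy the same boundary condition. Green's formula with the weight $\rho$ applies, since the area grows quadratically, $A$ is bounded and $|\nabla H|\le|A||x|$. It gives
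\[
\int H\nu_e\,\rho=\int(\nu_eLH-HL\nu_e)\rho=0 .
\]
Hence $\nu_e\equiv0$, which contradicts $K>0$. So the convex set is bounded, and (iii) holds.

\medskip\noindent{\it Step 4}. Conclusion in case (iii).

As $M$ is connected and $\Sigma_\infty$ is compact, the whole of $\widetilde\Sigma_{\t_j}$ converges to $\Sigma_\infty$. For large $j$, the corresponding surface $\Sigma_{t_j}$ is strictly convex and lies in a ball of radius $C\sqrt{T-t_j}$ around $p$. The enclosed domains decrease in time, so $\Sigma_t$ shrinks to $p$. Finally, $\lambda_1$ cannot have a first zero after $t_j$, by \eqref{evl}, \eqref{bdry}, the strong maximum principle and Hopf's lemma.
\end{proof}

\section{Examples}

The first example shows that the unfavorable boundary sign does occur. It also shows that, in contrast with the planar theorem of \cite{BN}, a mean convex lens need not become convex.

\subsection{Example 1}
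Let $\theta<\pi/2$ and $R>2\sin\theta$. Rotate about the vertical axis the circular arc
\[
\psi\mapsto(R+\sin\psi,\ 0,\ \cos\psi-\cos\theta),\qquad\psi\in[-\theta,\theta].
\]
The resulting annulus meets $\Pi$ at the angle $\theta$. Its principal curvatures are $1$ and $\sin\psi/(R+\sin\psi)$, so that
\[
H>0,\qquad s=\frac{\sin\psi}{R+2\sin\psi}.
\]
The minimum of $s$ is negative, and it tends to $-\infty$ as $R\to2\sin\theta$. It is attained on the inner boundary circle, where $\lambda_1=\lambda_\tau$ and the first line of \eqref{bs} applies.

The flow exists for a short time by \cite[Theorem 1.1]{Fr} and is smooth for $t>0$. It therefore satisfies (A) after a small shift in time, and Theorem \ref{thm:conv} holds. Since $M$ is an annulus, the surfaces never become strictly convex, and case (iii) of Theorem \ref{thm:typeI} cannot occur.

\subsection{Example 2}
At a nondegenerate neckpinch, such as those studied in \cite{GKS}, the radius of the neck has the expansion
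\[
\sqrt{2(T-t)}\,\Big(1+\frac{y^2-2}{4|\log(T-t)|}+\dots\Big),
\]
where $y$ is the axial coordinate divided by $\sqrt{T-t}$. At $y=0$ this gives $\lambda_1/H\approx-1/(2\log H)$, which is the rate in \eqref{mainest}. We therefore expect \eqref{mainest} to be optimal. We do not prove here that this rate is attained at the contact line.

\end{document}
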